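# The Hankel–Lamé formula for a quarter-plane. A short proof by averaging over hyperbolic circles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assier and Shanin (2020) constructed spectral functions with the additive crossing property for the Dirichlet quarter-plane, and showed that their wave fields are products of a Hankel function and two Lamé functions. We give a short proof of this formula. For an imaginary wavenumber, the double Fourier integral becomes an integral over the hyperbolic plane, and averaging over circles reduces it to a Laplace integral in one real variable. No surface is deformed and no saddle-point analysis is needed. The proof dispenses with the monodromy hypothesis and corrects a numerical factor. We also obtain additive crossing from a parity argument.

## 1 Introduction

This work concerns the waves radiated by a source at the vertex of a quarter-plane. Such fields can be found by separating variables in sphero-conal coordinates [3, 4]. Assier and Shanin [1] reached them from the Fourier side, using the two-complex-variables formulation of [2]. Their main result, [1, Theorem 4.1], evaluates the resulting double Fourier integral in terms of Hankel and Lamé functions.

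The proof in [1], the only one known to us, uses Stokes' theorem on the complexified sphere (see [5, 6] for recent work in that setting). Together with the separation of variables of [3], this gives a Bessel equation in the radius. The angular factor is then identified by the multidimensional saddle-point method, a step described in [1, Section 2.3] as not elementary.

Our aim is to avoid this machinery. The integral is holomorphic in the wavenumber and in the two horizontal coordinates, so we may take all three imaginary. The plane wave then depends only on a hyperbolic distance, and the angular factor appears as the value of an eigenfunction at the centre of a circle. We obtain the formula for all parameters, with no monodromy condition. Our constant is $\pi/2$ times the one printed in [1], because of an arithmetical slip there (Remark 3.4).

The averaging argument is Selberg's [7], the hyperbolic counterpart of the Funk–Hecke formula. Lamé functions on the hyperboloid are also known [8]. For a constant spectral function the result is Weyl's formula [9], and for spherical harmonics of integer degree it is classical [10, 11]. From [1] we keep the separating variables, and the idea of obtaining Bessel's equation by moving an operator off the kernel.

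Section 2 defines the integral and Section 3 evaluates it. These two sections contain the whole proof of the theorem. Section 4 is a supplement, in which we verify the functional problem of [1] and the boundary and edge conditions directly. No result of [1] is used.

## 2 Problem formulation

### 2.1 The spectral function and its wave field

Let $a,b,\nu\in\mathbb C$ with $\nu(\nu+1)=4b$, and consider the equation

$$
T''-\frac{\tan\beta}{2}\,T'+\Big(\frac{a}{\cos\beta}+b\Big)T=0. \tag{2.1}
$$

Its singular points $\pi/2+n\pi$ are regular, with exponents $0$ and $1/2$. The solutions considered in [1] are those selected by Proposition 3.8 of that paper, that is, by the *monodromy condition*

**MC:** $T\not\equiv0$ is holomorphic near the interval $(-\pi/2,3\pi/2]$, and $(\beta+\pi/2)^{-1/2}T(\beta)$ is holomorphic at $-\pi/2$.

Until Section 4 we assume only that $T$ solves (2.1) on each of the intervals $(-\pi/2,\pi/2)$ and $(\pi/2,3\pi/2)$. The functions $T_1(\beta)=T(\beta)$, $T_2(\beta)=T(\pi+\beta)$ and $\sqrt{\cos\beta}$ extend holomorphically from $(-\pi/2,\pi/2)$ to the simply connected domain

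$$
\Sigma=\mathbb C\setminus\{\beta\in\mathbb R:\ |\beta|\ge\pi/2\}.
$$

With $D=\sqrt{\cos\beta}\,\dfrac{d}{d\beta}$, equation (2.1) reads

$$
D^2T_1=-(b\cos\beta+a)\,T_1,\qquad D^2T_2=-(b\cos\beta-a)\,T_2. \tag{2.2}
$$

Using the principal arcsine, define

$$
F(s_1,s_2)=T_1(\beta_1)\,T_2(\beta_2),\qquad \beta_{1,2}=\alpha_1\pm\alpha_2,\qquad \alpha_j=\arcsin s_j, \tag{2.3}
$$

whenever $\beta_{1,2}\in\Sigma$. In particular, $F$ is holomorphic near the real disc $s_1^2+s_2^2<1$, on which $|\alpha_1|+|\alpha_2|<\pi/2$.

Let $\operatorname{Im}k>0$. For real $t$, let $\gamma(t)$ be the square root of $k^2-t^2$ with positive imaginary part. The spectral function of [1] is $\tilde W(\boldsymbol\xi)=F(\boldsymbol\xi/k)$. For $\boldsymbol x=(x_1,x_2)$ and $x_3>0$, its wave field is

$$
u(\boldsymbol x,x_3)=-\frac{i}{4\pi^2}\int_{\mathbb R^2}\tilde W(\boldsymbol\xi)\,
e^{\,ix_3\gamma(|\boldsymbol\xi|)-i\boldsymbol\xi\cdot\boldsymbol x}\,\frac{d\boldsymbol\xi}{\gamma(|\boldsymbol\xi|)}. \tag{2.4}
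$$

### 2.2 Convergence of the integral

Below, $C$ and $N$ denote positive constants that may change from line to line.

**Lemma 2.1.** *For real $\boldsymbol\xi$ and $\operatorname{Im}k>0$, the function $F$ is holomorphic near $\boldsymbol\xi/k$, and $|F(\boldsymbol\xi/k)|\le C(1+|\boldsymbol\xi/k|)^N$. For fixed $x_3>0$, the integral (2.4) is holomorphic in $(k,\boldsymbol x)$ on the set $\operatorname{Im}k>0$, $|\operatorname{Im}\boldsymbol x|<x_3$.*

*Proof.* The odd function $t\mapsto\arcsin(t/k)$ has derivative $1/\gamma(t)$, so its imaginary part is strictly decreasing. Hence $\alpha_1\pm\alpha_2$ is real only when it is zero, and so $\beta_{1,2}\in\Sigma$.

On the part of $\Sigma$ in any vertical strip of finite width, we have

$$
|T_j(\beta)|\le Ce^{N|\operatorname{Im}\beta|}. \tag{2.5}
$$

For $|\operatorname{Im}\beta|\le1$ this holds because the exponents are $0$ and $1/2$. For $|\operatorname{Im}\beta|\ge1$ the coefficients of (2.1) are bounded, and Gronwall's inequality applies along vertical lines. Since $\sinh|\operatorname{Im}\alpha|\le|\sin\alpha|$, the bound on $F$ follows.

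Finally, $\gamma\ne0$ and $\operatorname{Im}\gamma(t)\ge|t|-|k|$, so (2.4) converges locally uniformly on the stated set. ∎

## 3 Evaluation of the wave field

### 3.1 The spectral function on the hyperbolic plane

Let $\mathbb H$ be the surface $p_3=(1+p_1^2+p_2^2)^{1/2}$ in $\mathbb R^3$, with the hyperbolic metric $dp_1^2+dp_2^2-dp_3^2$. Its area element and the distance $\rho$ between points $p$ and $q$ are given by

$$
dA=\frac{dp_1\,dp_2}{p_3},\qquad \cosh\rho=p_3q_3-p_1q_1-p_2q_2. \tag{3.1}
$$

In polar coordinates about any point $q$, the metric is $d\rho^2+\sinh^2\!\rho\,d\varphi^2$. We write $\Delta_{\mathbb H}$ for the Laplace–Beltrami operator.

**Lemma 3.1.** *The function $f(p)=F(-ip_1,-ip_2)$ satisfies $\Delta_{\mathbb H}f=\nu(\nu+1)f$.*

*Proof.* Put $c_j=\cos\beta_j$. From $s_{1,2}=\sin\frac12(\beta_1\pm\beta_2)$ we get $1-s_1^2-s_2^2=c_1c_2$. With $s_3=\sqrt{c_1c_2}$, differentiation gives

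$$
\begin{aligned}
4(ds_1^2+ds_2^2)&=(1+c_1c_2)(d\beta_1^2+d\beta_2^2)-2\sin\beta_1\sin\beta_2\,d\beta_1d\beta_2,\\
4\,ds_3^2&=(c_2\sin\beta_1\,d\beta_1+c_1\sin\beta_2\,d\beta_2)^2/(c_1c_2).
\end{aligned}
$$

Adding these, we obtain

$$
ds_1^2+ds_2^2+ds_3^2=\frac{c_1+c_2}{4}\,(d\sigma_1^2+d\sigma_2^2),\qquad
\sigma_j=\int_0^{\beta_j}\frac{d\beta}{\sqrt{\cos\beta}}. \tag{3.2}
$$

For $(s_1,s_2,s_3)=(-ip_1,-ip_2,p_3)$, the left side is minus the metric of $\mathbb H$, and $i\sigma_1,i\sigma_2$ are real coordinates on $\mathbb H$. Since $\partial_{\sigma_j}$ is the operator $D$ in the variable $\beta_j$, (2.2) yields

$$
\Delta_{\mathbb H}f=-\frac{4}{c_1+c_2}\,(\partial_{\sigma_1}^2+\partial_{\sigma_2}^2)\,T_1T_2=4b\,f. \qquad∎
$$

### 3.2 Averaging over circles

Using principal branches, put

$$
G(z)=e^{i\pi\nu/2}\sqrt{\frac{\pi}{2z}}\;H^{(1)}_{\nu+1/2}(z).
$$

We need one standard fact about Bessel functions [12, Chapter 7]. The equation

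$$
z^2J''+2zJ'-z^2J=\nu(\nu+1)J \tag{3.3}
$$

has the solution $G(iz)$, which is asymptotic to $-e^{-z}/z$ as $z\to+\infty$, and a second solution asymptotic to $e^z/z$.

**Lemma 3.2.** *Let $q\in\mathbb H$ and $z>0$, and let $\rho$ be the distance from $q$. Then*

$$
\int_{\mathbb H}e^{-z\cosh\rho}f\,dA=-2\pi\,G(iz)\,f(q).
$$

*Proof.* Let $m(\rho)$ be the mean of $f$ on the circle of radius $\rho$ about $q$, so that $m(0)=f(q)$. Averaging the equation of Lemma 3.1 over $\varphi$ gives

$$
Lm=\nu(\nu+1)m,\qquad L=\frac1{\sinh\rho}\,\partial_\rho\sinh\rho\;\partial_\rho .
$$

By Lemma 2.1 with $k=i$, we have $|f|\le Cp_3^N$. Thus $m$ grows at most exponentially in $\rho$. Integrating the equation once shows that the same is true of $m'\sinh\rho$.

The integral to be computed is $2\pi J(z)$, where

$$
J(z)=\int_0^\infty e^{-z\cosh\rho}\,m(\rho)\sinh\rho\,d\rho .
$$

Since

$$
(z^2\partial_z^2+2z\partial_z-z^2)\,e^{-z\cosh\rho}=L\,e^{-z\cosh\rho},
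$$

two integrations by parts show that $J$ solves (3.3). The boundary terms vanish at $0$ because of the factor $\sinh\rho$, and at infinity by the growth bounds.

Substituting $t=z(\cosh\rho-1)$ and using dominated convergence, we find

$$
ze^zJ(z)=\int_0^\infty e^{-t}\,m\big(\operatorname{arcosh}(1+t/z)\big)\,dt\longrightarrow f(q)\qquad(z\to+\infty).
$$

Hence $J(z)=-G(iz)f(q)$. ∎

### 3.3 The Hankel–Lamé formula

The sphero-conal coordinates $r>0$ and $\chi,\tau\in(0,\pi)$ of the half-space $x_3>0$ are defined by

$$
x_{1,2}=r\left[\pm\frac{\cos\chi}{\sqrt2}\sqrt{1-\frac{\cos^2\tau}{2}}-\frac{\cos\tau}{\sqrt2}\sqrt{1-\frac{\cos^2\chi}{2}}\right],\qquad x_3=r\sin\chi\sin\tau, \tag{3.4}
$$

so that $r^2=x_1^2+x_2^2+x_3^2$. The Lamé functions of [1] are

$$
T^R(\tau)=T\Big(2\arcsin\frac{\cos\tau}{\sqrt2}\Big),\qquad
T^L(\chi)=T\Big(2\arccos\frac{\cos\chi}{\sqrt2}\Big).
$$

Call these two arguments of $T$ respectively $\beta_1$ and $\pi+\beta_2$. Then $|\beta_{1,2}|<\pi/2$, and (3.4) says that $x_{1,2}/r=-\sin\frac12(\beta_1\pm\beta_2)$. Therefore

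$$
T^R(\tau)\,T^L(\chi)=F(-\boldsymbol x/r). \tag{3.5}
$$

**Theorem 3.3.** *Let $T$ solve (2.1) on $(-\pi/2,\pi/2)$ and on $(\pi/2,3\pi/2)$. In particular, $T$ may be any solution obeying **MC**. For $\operatorname{Im}k>0$ and $x_3>0$, the field (2.4) is*

$$
u=\frac{-ik\,e^{i\pi\nu/2}}{2\sqrt{2\pi}}\;\frac{H^{(1)}_{\nu+1/2}(kr)}{\sqrt{kr}}\;T^R(\tau)\,T^L(\chi). \tag{3.6}
$$

*Proof.* By (3.5), we must show that

$$
u(\boldsymbol x,x_3)=-\frac{ik}{2\pi}\,G(kr)\,F(-\boldsymbol x/r),\qquad r=(x_1^2+x_2^2+x_3^2)^{1/2}. \tag{3.7}
$$

First let $k=i\kappa$ with $\kappa>0$, and let $\boldsymbol x$ be purely imaginary with $|\boldsymbol x|<x_3$. Then $r>0$, and $q=(-ix_1,-ix_2,x_3)/r$ lies on $\mathbb H$. Substitute $\boldsymbol\xi=\kappa(p_1,p_2)$ in (2.4). We have $\gamma=i\kappa p_3$ and $\tilde W=f(p)$, and by (3.1) the exponent is $-\kappa r\cosh\rho$. Lemma 3.2 gives

$$
u=-\frac{\kappa}{4\pi^2}\int_{\mathbb H}e^{-\kappa r\cosh\rho}f\,dA=\frac{\kappa}{2\pi}\,G(i\kappa r)\,f(q).
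$$

This is (3.7), because $f(q)=F(-\boldsymbol x/r)$.

Next keep $k=i\kappa$, take any real $\boldsymbol x$, and evaluate both sides of (3.7) at $(\zeta\boldsymbol x,x_3)$. Both are holomorphic in $\zeta$ in a thin rectangle around $[0,1]$: the left side by Lemma 2.1, and the right side because $F$ is holomorphic near the real open unit disc. They agree for small imaginary $\zeta$, hence also at $\zeta=1$.

Finally, for fixed real $\boldsymbol x$, both sides of (3.7) are holomorphic in $\operatorname{Im}k>0$. They agree on the imaginary axis, hence everywhere. ∎

**Remark 3.4.** Formula (4.12) of [1] has the denominator $\pi\sqrt{2\pi}$ in place of $2\sqrt{2\pi}$. Comparing equations (4.22) and (4.23) of [1] gives the coefficient $\pi\sqrt{2\pi}$ in its equation (4.24), where $2\sqrt{2\pi}$ is printed. With this repair, the two results coincide. As an independent check, take $a=b=\nu=0$ and $T=1$. Then (3.6) gives $u=-e^{ikr}/(2\pi r)$, which is Weyl's formula [9].

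**Remark 3.5.** The formula persists in the limit of vanishing absorption. Let $\arg k\downarrow0$ with $|k|$ fixed. Each $\xi_j/k$ and each $\beta_j$ stays on one side of the real axis, or is zero, so the integrand of (2.4) converges almost everywhere. It is dominated by the integrable function

$$
C(1+|\boldsymbol\xi|)^Ne^{-x_3|\boldsymbol\xi|}\,\big||k|^2-|\boldsymbol\xi|^2\big|^{-1/2}.
$$

Thus (3.6) also holds for $k>0$, with the limiting values in the integrand.

## 4 Interpretation of the solution

From now on we assume **MC**, which ties the field to the quarter-plane.

### 4.1 The functional problem and additive crossing

Let $h^-=\{-\gamma(t):t\in\mathbb R\}$. Let $\hat H^+$ be the closed upper half-plane, and let $H^-$ be the open lower half-plane cut along $h^-$. Put $\tilde U=-i\tilde W/\gamma(|\boldsymbol\xi|)$. The *simplified functional problem* (**SFP**) of [1] consists of four conditions.

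- **SFP1.** $\tilde W$ extends holomorphically to $\big(\hat H^+\times(\mathbb C\setminus h^-)\big)\cup\big((\mathbb C\setminus h^-)\times\hat H^+\big)$.
- **SFP2.** $\tilde U$ extends holomorphically to $H^-\times H^-$.
- **SFP3.** $\tilde U$ is continuous up to the left and right shores $\ell,r$ of the cuts, and has additive crossing on $h^-\times h^-$:
$$\tilde U(\xi_1^\ell,\xi_2^\ell)+\tilde U(\xi_1^r,\xi_2^r)=\tilde U(\xi_1^\ell,\xi_2^r)+\tilde U(\xi_1^r,\xi_2^\ell).$$
- **SFP4.** The continuation of $\tilde W$ has at most power growth.

**Proposition 4.1.** *If $T$ obeys **MC**, then $\tilde W$ solves **SFP**.*

*Proof.* *Parity.* By **MC**, $T$ is holomorphic in the plane cut along $(-\infty,-\pi/2]$ and $[5\pi/2,\infty)$. So is $T(2\pi-\beta)$, which also solves (2.1). The solutions holomorphic at $\pi/2$ form a one-dimensional space. Hence, for some $\varepsilon=\pm1$,

$$
T(2\pi-\beta)=\varepsilon T(\beta),\qquad T_2(-\beta)=\varepsilon T_2(\beta). \tag{4.1}
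$$

*The domains.* The curve $t\mapsto\arcsin(t/k)$ is symmetric about $0$. Its imaginary part is strictly monotone and unbounded, so it meets each horizontal line once. Every $\alpha\in\mathbb C$ is therefore uniquely of the form $\arcsin(t/k)+\delta$ with $t,\delta$ real, and

$$
\text{if }\alpha_1\pm\alpha_2\text{ is real, then it equals }\delta_1\pm\delta_2. \tag{4.2}
$$

The map $\xi=k\sin\alpha=t\cos\delta+\gamma(t)\sin\delta$ takes the strip $-\pi/2<\delta<3\pi/2$ onto $\mathbb C\setminus h^-$, and the strip $0\le\delta\le\pi$ onto $\hat H^+$. In both cases the fibres are $\{\alpha,\pi-\alpha\}$. It takes $-\pi/2<\delta<0$ bijectively onto $H^-$. The edge $\delta=-\pi/2$ gives the two shores of $h^-$, which are exchanged by $t\mapsto-t$.

*SFP1.* Let one of $\delta_{1,2}$ lie in $[0,\pi]$ and the other in $(-\pi/2,3\pi/2)$. Consider the product

$$
T(\alpha_1+\alpha_2)\,T(\pi+\alpha_1-\alpha_2).
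$$

By (4.2), any real value of either argument lies in $(-\pi/2,5\pi/2)$, so the product is holomorphic. The map $\alpha_2\mapsto\pi-\alpha_2$ exchanges its factors. By (4.1), the map $\alpha_1\mapsto\pi-\alpha_1$ exchanges them and multiplies each by $\varepsilon$. The product is thus even in each $\alpha_j-\pi/2$, and is a holomorphic function of $\boldsymbol\xi$.

*SFP2.* Put $V_j=T_j/\sqrt{\cos\beta}$. On the real plane $\gamma=k\sqrt{c_1}\sqrt{c_2}$, by continuity from $\boldsymbol\xi=0$, so

$$
ik\,\tilde U=V_1(\beta_1)\,V_2(\beta_2). \tag{4.3}
$$

By **MC**, $V_1$ extends holomorphically to $\Sigma\cup(-3\pi/2,-\pi/2]$. By (4.2), the right side of (4.3) is then holomorphic wherever $-\pi/2\le\delta_{1,2}\le0$ and $|\delta_1-\delta_2|<\pi/2$. This set includes the real plane, $H^-\times H^-$ and the shores.

*SFP3.* By (2.2),

$$
\cos\beta\,V_{1,2}''-\tfrac32\sin\beta\,V_{1,2}'+\big((b-\tfrac12)\cos\beta\pm a\big)V_{1,2}=0 .
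$$

Hence $V_1(v-\pi)$ and $V_2(v)$ solve the same equation for $v\in\Sigma$. This equation is regular at $0$ and invariant under $v\mapsto-v$, so its solutions of parity $\varepsilon$ are the multiples of $V_2$. Consequently, for some constant $\Lambda$,

$$
V_1(v-\pi)+\varepsilon V_1(-v-\pi)=\Lambda V_2(v). \tag{4.4}
$$

On $\delta_1=\delta_2=-\pi/2$, write $\beta_1=v-\pi$ and $\beta_2=w$, with $v,w\in\Sigma$. Changing both shores sends $(v,w)$ to $(-v,-w)$. Changing one shore sends it to $(w,v)$ or $(-w,-v)$. By (4.1), (4.3) and (4.4), each side of the additive crossing relation equals $\Lambda V_2(v)V_2(w)/(ik)$.

*SFP4.* The real parts of $\beta_{1,2}$ are bounded on all the strips used above. Thus (2.5) gives power growth, as in Lemma 2.1. ∎

### 4.2 Boundary, edge and vertex behaviour

The physical properties of $u$ can be read from (3.7). The upper unit hemisphere corresponds to the square $|\beta_{1,2}|<\pi/2$, and the quarter-plane $x_{1,2}>0$, $x_3=0$ to the side $\beta_1=-\pi/2$. There $T_1=0$, so $u$ satisfies the Dirichlet condition.

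Near a point of the plane $x_3=0$ with $x_1<0$ or $x_2<0$, the function $F(-\boldsymbol x/r)=\tilde W(-k\boldsymbol x/r)$ is analytic by SFP1. Since (3.7) depends on $x_3$ only through $r$, we have $\partial u/\partial x_3=0$ there.

By (3.2), the coordinates $(\sigma_1,\sigma_2)$ map the hemisphere conformally onto a bounded square. The functions $T_j$ and $DT_j$ are bounded on it, because the exponents are $0$ and $1/2$. The Dirichlet integral is conformally invariant in two dimensions, so $T_1T_2$ has finite energy on the hemisphere. Hence $|u|^2+|\nabla u|^2$ is locally integrable away from the vertex, which is Meixner's edge condition.

Finally, (2.2) and (3.2) show that $T_1T_2$ is a Laplace–Beltrami eigenfunction on the hemisphere, with eigenvalue $-\nu(\nu+1)$. It vanishes on one side of the square, and its normal derivative vanishes on the other three. Green's identity on the square gives $\nu(\nu+1)>0$, so we may take $\nu>0$. The Hankel factor then shows that $u$ is outgoing at infinity and of order $r^{-\nu-1}$ at the vertex.

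## 5 Conclusion

The Hankel–Lamé formula follows from the mean value property of eigenfunctions on the hyperbolic plane, continued analytically in the wavenumber and the observation point. It holds for every solution of (2.1). The monodromy condition serves only to make the field a vertex Green's function of the quarter-plane. Under that condition, additive crossing reflects the fact that a symmetric second-order equation has, up to a factor, one even and one odd solution.
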